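\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Obs}[Thm]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\VC}{\textnormal{\textsc{vc}}}
\newcommand{\LP}{\textnormal{\textsc{lp}}}
\newcommand{\hvcp}{$k$-\textnormal{\textsc{HypVC-Partite}}}

\title{Optimal NP-Hardness of Vertex Cover on\\ $k$-Uniform $k$-Partite Hypergraphs of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider minimum vertex cover on $k$-uniform $k$-partite hypergraphs that come with their partition. Lov\'asz's rounding of the standard LP approximates it within $\frac k2$. Sachdeva and Saket proved NP-hardness within $\frac k2-1+\frac1{2k}-\eps$. A reduction of Guruswami and Saket, together with the recent proof of the Unique Games Conjecture, raises this to $\frac k2-\eps$ for each constant $\eps>0$.

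Here we determine the lower-order term as a function of the maximum degree $\Delta$. For every $k\ge3$, the factor $\frac k2\big(1-C\Delta^{-1/(k-2)}\big)$ is NP-hard to achieve, where $C$ is an absolute constant, while the factor $\frac k2\big(1-\frac1{40}\Delta^{-1/(k-2)}\big)$ is achievable in polynomial time. The integrality gap of the LP lies between the same two bounds. Our reduction starts from Unique Games and is deterministic. Its analysis rests on a supersaturation inequality for Long Codes with different biases, and on a degree reduction that loses no logarithmic factor.
\end{abstract}

\section{Introduction}

A \emph{vertex cover} of a hypergraph $G$ is a set of vertices that meets every hyperedge, and its complement is an \emph{independent set}. The hypergraph is \emph{$k$-uniform} if all hyperedges have size $k$. The \emph{degree} of a vertex is the number of hyperedges containing it. We write $\VC(G)$ for the least size of a vertex cover. Its standard relaxation $\LP(G)$ is the minimum of $\sum_vx_v$ over $x\ge0$ with $\sum_{v\in e}x_v\ge1$ for every hyperedge $e$.

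On general $k$-uniform hypergraphs the LP gives a $k$-approximation. Dinur, Guruswami, Khot and Regev~\cite{DGKR} proved NP-hardness within $k-1-\eps$, and Karthik and Minzer~\cite{KM} recently reached $k-\eps$ for $k\ge4$. Khot and Regev~\cite{KR} had obtained $k-\eps$ for all $k\ge2$ from Khot's Unique Games Conjecture~\cite{Khot}, a proof of which has now been released by OpenAI~\cite{OAI}.

When degrees are at most $\Delta$ one can do better. Krivelevich~\cite{Kri} used the LP to get the ratio $k(1-c\Delta^{-1/(k-1)})$. Semidefinite programming gains far more: Halperin~\cite{Hal} achieved $k-\Omega_k(\log\log\Delta/\log\Delta)$. For graphs, Austrin, Khot and Safra~\cite{AKS} matched this by a reduction from Unique Games.

\medskip
{\it\large Vertex Cover on $k$-uniform $k$-partite Hypergraphs}

\smallskip
In the problem \hvcp, the input includes a partition of the vertices into $k$ parts, and each hyperedge has one vertex in each part. The case $k=2$ is solvable in polynomial time. For larger $k$, the partition halves the integrality gap.

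\begin{Thm}[Lov\'asz~\cite{Lov}; Aharoni, Holzman and Krivelevich~\cite{AHK}]
Every instance $G$ of \hvcp\ has $\VC(G)\le\frac k2\LP(G)$, and a cover within this bound can be found efficiently. The constant $\frac k2$ in the inequality cannot be lowered.
\end{Thm}

Guruswami and Saket~\cite{GS} proved NP-hardness within $\frac k4-\eps$. Sachdeva and Saket then built a Long Code gadget from the gap instance of~\cite{AHK} and obtained the following.

\begin{Thm}[Sachdeva and Saket~\cite{SS}; see also \cite{GSS}]\label{thm:SS}
For $k\ge4$ and $\eps>0$, approximating \hvcp\ within $\frac k2-1+\frac1{2k}-\eps$ is NP-hard.
\end{Thm}

The paper~\cite{GS} also contains a reduction from Unique Games. In view of~\cite{OAI}, it gives the strongest earlier hardness result that we know of.

\begin{Thm}[Guruswami and Saket~\cite{GS}, with~\cite{OAI}]\label{thm:GS}
For $k\ge3$ and $\eps>0$, approximating \hvcp\ within $\frac k2-\eps$ is NP-hard.
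\end{Thm}

This leaves open how far below $\frac k2$ one can get at degree $\Delta$. In particular, it does not say whether a gain of the size found by Halperin is possible.

\medskip
{\bf Our Contribution.} We determine the optimal gain up to an absolute constant factor, simultaneously in $k$ and $\Delta$.

\begin{Thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Fix integers $k\ge3$ and $\Delta\ge1$, and consider \hvcp\ on hypergraphs of maximum degree at most $\Delta$.
\begin{enumerate}
\item It is NP-hard, even without weights, to approximate the problem within
\[
\frac k2\Big(1-\frac{C}{\Delta^{1/(k-2)}}\Big),
\]
whenever this number is at least $1$. Moreover, $\VC(G)/\LP(G)$ is at least this number for some instance $G$.
\item A cover of cost at most $\frac k2\big(1-\frac1{40}\Delta^{-1/(k-2)}\big)\LP(G)$ can be found in deterministic polynomial time, even with vertex weights.
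\end{enumerate}
\end{Thm}

For $k=3$ the approximation threshold is thus $\frac32-\Theta(1/\Delta)$. In general, for small $\eps$, the factor $\frac k2-\eps$ becomes hard at degree $\Theta(k/\eps)^{k-2}$. Unless P${}={}$NP, no efficient algorithm gains more than a constant times what LP rounding gains, in contrast with general hypergraphs. Letting $\Delta$ grow recovers Theorems~\ref{thm:SS} and~\ref{thm:GS}.

The preprint~\cite{OAI} is used as a black box, and only to conclude NP-hardness from our reduction. The other assertions do not depend on it. We have not optimized $C$. The degree is a constant throughout, and we do not obtain an error term that decays with the number of vertices.

\medskip
{\bf Techniques.} As in~\cite{GS,SS}, each part carries Long Codes with $r$ equally spaced biases, which mirror the LP values in the instance of~\cite{AHK}. The passage from such an instance to a Unique Games reduction is due to Kumar, Manokaran, Tulsiani and Vishnoi~\cite{KMTV}. Our task is to get relative error $O(1/r)$ with degree only about $r^{k-2}$.

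The biases on a hyperedge sum to $1+s$, and we call $s$ its \emph{slack}. We use all slacks, with weights decaying like $s^{-5/4}$. We show that a set without influential coordinates whose density exceeds $\frac12$ by $g/r$ contains hyperedges of normalized weight about $g^{7/4}$ or more. Our Long Codes are negatively correlated, so a computation of Neeman~\cite{Nee} reduces this to a statement about Gaussian half-spaces. The difficulty is that the Gaussian covariance changes with the biases, and no error larger than $O(1/r)$ is affordable. We compare all the covariances with a single one. The comparison consumes slack, and we recover the whole of this loss by shifting the half-spaces.

The superlinear growth is used twice. It absorbs the Gaussian tails in the comparison, and it allows a deterministic sparsification with no logarithmic loss.

Section~\ref{sec:codes} proves the inequality for Long Codes, and Section~\ref{sec:degree} gives the degree reduction. Section~\ref{sec:ug} states the hardness of Unique Games. Section~\ref{sec:redn} proves part~1 of Theorem~\ref{thm:main}, and Appendix~\ref{sec:alg} proves part~2.

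\section{Long Codes with Different Biases}\label{sec:codes}

We write $x_+=\max(x,0)$. The notation $O(\cdot)$ hides absolute constants, and $A\gtrsim B$ means $A\ge c^kB$ for an absolute constant $c>0$. Inequalities and square roots of vectors are taken coordinatewise, and $\|\cdot\|$ is the Euclidean norm. The standard normal distribution function and density are $\Phi$ and $\varphi$.

The measure $\mu_p$ on $2^{[R]}$ includes each element independently with probability $p$. For $f:2^{[R]}\to[0,1]$, let $\hat f(S)$ be its coefficients in the orthonormal Fourier basis of $\mu_p$. Put $\Inf_a^{\le d}(f)=\sum_{S\ni a,\,|S|\le d}\hat f(S)^2$. This quantity is convex in $f$, is at most $1$, and has sum at most $d$ over $a\in[R]$.

Fix $k\ge3$ and $r\ge16$, and set
\[
h=\frac2{kr},\qquad \ell=rh=\frac2k\le\frac23,\qquad \eta=10^{-8}.
\]
A \emph{level} is an integer $j$ with $-r<j\le r$. Non-positive levels will play the role of dummy vertices. To a tuple $\bj=(j_1,\dots,j_k)$ of levels we attach the numbers $p_i=h\,(j_i)_+$ and the \emph{slack} $s=\sum_ip_i-1\le1$. The tuple is \emph{feasible} if $s>0$, and its \emph{weight} is then
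\[
w(\bj)=1\big/\big\lceil(1+rs)^{5/4}\big\rceil .
\]
Sums over $\bj$ always range over feasible tuples.

\begin{Obs}\label{obs:degree}
For $i\in[k]$ and $j\in[r]$, we have $\sum_{\bj:\,j_i=j}w(\bj)\le2k^2(2r)^{k-2}$.
\end{Obs}
\begin{proof}
Since $p_i<1$, some other coordinate is positive. Choose it in $k-1$ ways, and fix the remaining $k-2$ levels. Summing over the chosen coordinate gives at most $1+h^{-1}\int_0^\infty(1+rs)^{-5/4}ds=1+2k$.
\end{proof}

Let $\Xi$ be the set of vectors $\xi\in\mathbb R^k$ whose entries are positive multiples of $\eta/(20k)$ and sum to $1$. Then $|\Xi|\le2^{O(k)}$. A vector $\xi$ specifies how the slack is shared among the parts.

\begin{Def}\label{def:test}
For feasible $\bj$ and $\xi\in\Xi$, put
\[
q_i=\frac{(p_i-\xi_is)_+}{\sum_l(p_l-\xi_ls)_+}.
\]
The \emph{random cover of type $(\bj,\xi)$} consists of sets $B_i\subseteq[R]$, one for each $i$ with $j_i\ge1$. They are generated independently for each $a\in[R]$ as follows.
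\begin{enumerate}
\item Choose one index $i$ according to $q$, and put $a$ in $A_i$.
\item For every other $i$, independently put $a$ in $A_i$ with probability $(p_i-q_i)/(1-q_i)$.
\item Put $a$ in $B_i$ if $a\in A_i$, and otherwise independently with probability $h/(1-p_i)$.
\end{enumerate}
\end{Def}

The denominator of $q_i$ is at least $1$, so $q_i\le(p_i-\xi_is)_+$. We have $A_i\sim\mu_{j_ih}$, $B_i\sim\mu_{(j_i+1)h}$ and $\bigcup_iB_i=[R]$.

Consider a family $f$ of functions $f_{ij}:2^{[R]}\to[0,1]$, for $i\in[k]$ and $j\in[r]$. The mean and influences of $f_{ij}$ are taken under $\mu_{(j+1)h}$. Define
\[
\gamma(f)=h\sum_{i,j}\E f_{ij}-1,\qquad
\calE(f)=\sum_{\bj}w(\bj)\;\E_{\xi\in\Xi}\,\E\prod_{i:\,j_i\ge1}f_{ij_i}(B_i).
\]
The rest of this section proves the following supersaturation inequality.

\begin{Thm}\label{thm:codes}
There is an absolute constant $c_0>0$ such that for all $k,r$ there are $d$ and $\kappa>0$, independent of $R$, with this property. If $\Inf_a^{\le d}(f_{ij})\le\kappa$ for all $i,j,a$, then
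\[
\calE(f)\ge c_0^k\,\big(r\gamma(f)-2\big)_+^{7/4}.
\]
\end{Thm}

\subsection{Passing to Gaussians}

Let $\lambda\in[0,1)^k$ satisfy $\lambda_0:=1-\sum_i\lambda_i\ge0$. Define a centered Gaussian vector $G^\lambda$ by requiring that $(\sqrt{1-\lambda_i}\,G_i^\lambda)_i$ have covariance $I-\sqrt\lambda\sqrt\lambda^{\top}$. Each $G^\lambda_i$ is standard normal, and for $i\ne l$,
\[
\E\, G_i^\lambda G_l^\lambda=-\sqrt{\frac{\lambda_i}{1-\lambda_i}\cdot\frac{\lambda_l}{1-\lambda_l}}.
\]
Put $\sigma(\lambda)_i=\sqrt{\lambda_i(1-\lambda_i)}$. If $\lambda_0>0$, inverting the covariance shows that $G^\lambda$ has density
\begin{equation}\label{eq:density}
\frac{\prod_i\sqrt{1-\lambda_i}}{(2\pi)^{k/2}\sqrt{\lambda_0}}
\exp\Big(-\frac12\sum_i(1-\lambda_i)u_i^2-\frac{\langle\sigma(\lambda),u\rangle^2}{2\lambda_0}\Big).
\end{equation}
If $\lambda_0=0$, it lives on the hyperplane $\sigma(\lambda)^\perp$. Its density there is $c\exp(-\frac12\sum_i(1-\lambda_i)u_i^2)$, and $c\le1$ because the exponential is at least $e^{-\|u\|^2/2}$.

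For $a\in[0,1]^k$ let $\Gamma_\lambda(a)=\Pr[G_i^\lambda\le\Phi^{-1}(a_i)\text{ for all }i]$. Slepian's inequality~\cite{Sle} says that such a probability is non-decreasing in each correlation. Hence $\Gamma_\lambda(a)$ is non-increasing in $\lambda$. In particular, $\Gamma_\lambda(a)\le\prod_ia_i$.

In Definition~\ref{def:test}, the events that a given element lies in $A_i$ and in $A_l$ have covariance
$-q_iq_l\frac{(1-p_i)(1-p_l)}{(1-q_i)(1-q_l)}$. Their correlation therefore equals that of $G_i^\lambda$ and $G_l^\lambda$ for $\lambda=\lambda(\bj,\xi)$, where
\begin{equation}\label{eq:lambda}
\lambda_i(\bj,\xi):=\frac{q_i^2(1-p_i)}{p_i(1-p_i)+(p_i-q_i)^2}\le\frac{q_i^2}{p_i},
\end{equation}
and $\lambda_i(\bj,\xi):=0$ if $p_i=0$. Since $q_i<p_i$ whenever $q_i>0$, these numbers sum to less than $1$.

The next proof uses the Hessian computation of Neeman~\cite{Nee}, which extends that of Mossel and Neeman~\cite{MN}, with the sign of the correlations reversed. Running it one coordinate at a time follows De, Mossel and Neeman~\cite{DMN}.

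\begin{Lem}\label{lem:gauss}
For all $k,r$ and $\eps>0$ there are $d$ and $\kappa>0$ such that the following holds. Suppose that $\Inf_a^{\le d}(f_{ij})\le\kappa$ for all $i,j,a$. Put $a_i(j)=\E f_{ij}$ for $j\ge1$, and $a_i(j)=1$ for $j\le0$. Then for every type $(\bj,\xi)$,
\[
\E\prod_{i:\,j_i\ge1}f_{ij_i}(B_i)\ge\Gamma_{\lambda(\bj,\xi)}\big(a_1(j_1),\dots,a_k(j_k)\big)-\eps .
\]
\end{Lem}
\begin{proof}
There are finitely many types, so fix one. Discard the indices with $j_i\le0$, which affect neither side. Let $\Sigma$ be the remaining correlation matrix, which is positive definite. Write $J=\Gamma_{\lambda(\bj,\xi)}$, $G=G^{\lambda(\bj,\xi)}$ and $\Psi(z)=\Pr[G\le z]$.

At the point $(\Phi(z_i))_i$, the derivative $\partial_iJ$ equals $\Pr[G_l\le z_l\text{ for all }l\ne i\mid G_i=z_i]$. This lies in $[0,1]$ and depends only on the differences $z_l-\Sigma_{il}z_i$. Differentiating again gives
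\[
\partial_{il}J=\frac{\partial_{il}\Psi}{\varphi(z_i)\varphi(z_l)}\quad(l\ne i),\qquad
\partial_{ii}J=-\sum_{l\ne i}\frac{\Sigma_{il}\,\partial_{il}\Psi}{\varphi(z_i)^2}.
\]
For $i\ne l$ we have $\Sigma_{il}\le0\le\partial_{il}\Psi$. So for every real vector $c$,
\begin{equation}\label{eq:hessian}
\sum_{i,l}\Sigma_{il}\,\partial_{il}J\;c_ic_l
=-\sum_{i<l}\Sigma_{il}\,\partial_{il}\Psi\,\Big(\frac{c_i}{\varphi(z_i)}-\frac{c_l}{\varphi(z_l)}\Big)^2\ge0 .
\end{equation}

Replacing each $f_{ij}$ by $\delta+(1-2\delta)f_{ij}$ changes each side of the lemma by at most $k\delta$. We may thus assume that the functions take values in $[\delta,1-\delta]$, for a small $\delta=\delta(k,\eps)$. On this range the third derivatives of $J$ are bounded.

Let $F_i(A_i)=\E[f_{ij_i}(B_i)\mid A_i]$. Its Fourier coefficients under $\mu_{p_i}$ are $\rho_i^{|S|}\hat f_{ij_i}(S)$. Here $\rho_i$ is the correlation between membership in $A_i$ and in $B_i$, so $0\le\rho_i\le\rho_*$ for some $\rho_*=\rho_*(k,r)<1$.

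Reveal the elements $a=1,\dots,R$ in order, in all the sets $A_i$ at once, and consider the Doob martingale of $(F_i)_i$. Its increment $D_{ia}$ is a function of the past times the normalized indicator of $a\in A_i$. Expand $J$ along each step. The linear term has mean zero, and the quadratic term has non-negative mean by~\eqref{eq:hessian}. Hence
\[
\E\prod_if_{ij_i}(B_i)=\E\prod_iF_i\ \ge\ \E J\big((F_i)_i\big)\ \ge\ J\big((\E F_i)_i\big)-C_{k,r,\delta}\sum_{i,a}\E|D_{ia}|^3 .
\]
Split $D_{ia}=D'_{ia}+D''_{ia}$ into its parts of degree at most $d$ and more than $d$. As $|D_{ia}|\le1$, we have $|D_{ia}|^3\le8|D'_{ia}|^3+4|D''_{ia}|^2$. Hypercontractivity~\cite[Theorem 10.21]{OD} gives $\E|D'_{ia}|^3\le C_{k,r}^d\,(\E|D'_{ia}|^2)^{3/2}$. Also $\E|D'_{ia}|^2\le\kappa$ and $\sum_a\E|D'_{ia}|^2\le1$. Therefore
\[
\sum_a\E|D_{ia}|^3\le8C_{k,r}^d\sqrt\kappa+4\rho_*^{2d}.
\]
Take $d$ large and then $\kappa$ small.
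\end{proof}

\subsection{A Penalty and its Recovery}

We shall compare each bias $p\ge0$ with a reference value $\tau\ge0$. Let $\bar p$ be the point of $[(1-\eta)\tau,(1+\eta)\tau]$ nearest to $p$, and put
\[
x=(p-\bar p)_+,\qquad y=(\bar p-p)_+,\qquad v=v_\tau(p)=\frac{|\bar p-\tau|}{\eta\tau}\in[0,1],
\]
with $v=1$ if $\tau=0$. The slack consumed by the comparison will be measured by the \emph{penalty}
\[
\psi_\tau(p)=\frac\eta4\,\tau v^2+8y+\Big(1-\frac\eta4\Big)x .
\]
Let $\theta_\tau(p)=p-\psi_\tau(p)$. As $p$ increases through the breakpoints $(1-\eta)\tau$, $\tau$ and $(1+\eta)\tau$, the derivative $\theta'_\tau$ is successively $9$, $1+v/2$, $1-v/2$ and $\eta/4$. Thus $\theta_\tau$ is increasing and $9$-Lipschitz, and $\theta_\tau(\tau)=\tau$. With $\omega=4/\eta$, we have
\begin{equation}\label{eq:slope}
\theta_\tau'(p)\ge\omega^{-v}\ \text{ for }p>\tau,\qquad \theta_\tau'(p)\le\omega^{v}\ \text{ for }p<\tau .
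\end{equation}

Set $z_0=-2\ln\omega$. The derivative of $\ln\Phi$ exceeds $\frac12$ on $(-\infty,0]$, and the derivative of $-\ln(1-\Phi)$ is positive and increasing. So $\Phi(z_0)\le1/(2\omega)$, and there is an absolute constant $K\ge2\ln\omega$ such that for all $v\in[0,1]$,
\begin{equation}\label{eq:shift}
\Phi(z+Kv)\ge\omega^v\,\Phi(z)\ \text{ if }z\le z_0,\qquad
1-\Phi(z+Kv)\le\omega^{-v}\big(1-\Phi(z)\big)\ \text{ if }z\ge z_0 .
\end{equation}
The next lemma shows that a shift by $Kv$ recovers the entire penalty on average.

\begin{Lem}\label{lem:recover}
Let $m:\mathbb R\to[0,\ell]$ be non-increasing and left-continuous, and let $\tau=m(z_0)$. For a standard normal $g$, let $M$ be the largest $p\in[0,\ell]$ with $m(g-Kv_\tau(p))\ge p$. Then $\E\,\theta_\tau(M)\ge\E\, m(g)$.
\end{Lem}
\begin{proof}
The maximum exists because $m$ is upper semicontinuous, $v_\tau$ is continuous, and $p=0$ qualifies. Let $z_p=\sup\{z:m(z)\ge p\}\in[-\infty,\infty]$. Then
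\[
\Pr[m(g)\ge p]=\Phi(z_p),\qquad \Pr[M\ge p]\ge\Phi\big(z_p+Kv_\tau(p)\big).
\]
Moreover, $z_p\le z_0$ for $p>\tau$, and $z_p\ge z_0$ for $p<\tau$. By \eqref{eq:slope} and \eqref{eq:shift},
\begin{align*}
\E\,\theta_\tau(M)&=\tau+\int_\tau^\ell\theta_\tau'(p)\Pr[M\ge p]\,dp-\int_0^\tau\theta_\tau'(p)\Pr[M<p]\,dp\\
&\ge\tau+\int_\tau^\ell\Pr[m(g)\ge p]\,dp-\int_0^\tau\Pr[m(g)<p]\,dp=\E\, m(g).\qedhere
\end{align*}
\end{proof}

\subsection{Comparing and Counting Tuples}

In this subsection fix $\tau\in[0,\ell]^k$ with $\|\tau\|_1\ge0.99$. Put $t=\tau/\|\tau\|_1$ and $G=G^t$, and note that $t_i<0.68$. We abbreviate $\psi_{\tau_i}$ and $\theta_{\tau_i}$ to $\psi_i$ and $\theta_i$.

\begin{Def}
A feasible tuple $\bj$ is \emph{good} if $\sum_i\psi_i(p_i)\le(1+\eta/4)s$. A vector $\delta\in[0,K]^k$ is \emph{admissible} for $\bj$ if $\sum_i\tau_i\delta_i^2\le12K^2s/\eta$.
\end{Def}

All good tuples can be analyzed through the one Gaussian vector $G$.

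\begin{Lem}\label{lem:compare}
Let $\bj$ be good, let $a\in[0,1]^k$, and put $z_i=\Phi^{-1}(a_i)$. Then
\[
\E_{\xi}\,\Gamma_{\lambda(\bj,\xi)}(a)\gtrsim
\E\Big[e^{-\|G\|^2/20}\;\mathbf 1\{G\le z+\delta\text{ for some admissible }\delta\}\Big].
\]
\end{Lem}
\begin{proof}
Let $\bar p_i,x_i,y_i,v_i$ be the quantities that define $\psi_i(p_i)$, and put $\rho=s-(1-\eta)\|x\|_1$. Substituting for $s$ in the definition of a good tuple gives
\[
\frac\eta4\sum_i\tau_iv_i^2+8\|y\|_1+\frac\eta2\|x\|_1\le\Big(1+\frac\eta4\Big)\rho .
\]
It follows that
\begin{equation}\label{eq:rho}
\sum_i\tau_iv_i^2\le\frac{8\rho}\eta,\qquad\|y\|_1\le\frac\rho4,\qquad\|x\|_1\le\frac{4\rho}\eta,\qquad\frac{\eta s}5\le\rho\le s\le1 .
\end{equation}

\emph{Step 1: choosing $\xi$.} Put $b_i=\bar p_i+\eta^2x_i$ and $q_i^*=p_i-(1-\eta)x_i$. We have $(q_i^*)^2\le b_ip_i$. If $x_i=0$ this follows from $p_i\le\bar p_i$. Otherwise it reads $(\bar p_i+\eta x_i)^2\le(\bar p_i+\eta^2x_i)(\bar p_i+x_i)$, which is Cauchy--Schwarz. Also $\|q^*\|_1=1+\rho$ and $b\le q^*+y$, so $\|b\|_1\le1+5\rho/4$.

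Let $\beta=(1+\rho/4)/(1+\rho)$. The non-negative numbers $p_i-\beta q_i^*$ sum to $s-\rho/4\le(1-\eta/20)s$. Rounding up, we find $\xi\in\Xi$ with $\xi_is\ge p_i-\beta q_i^*$ for all $i$. For this $\xi$ we have $q\le\beta q^*$, and so $\lambda(\bj,\xi)\le\beta^2b$ by~\eqref{eq:lambda}. Since $\rho\le1$,
\[
\beta^2\|b\|_1\le\frac{1+7\rho/4+\rho^2}{(1+\rho)^2}\le1-\frac\rho{16}.
\]
Define $\lambda_0=\sqrt\eta\,\rho$ and $\lambda=(1-\lambda_0)\,b/\|b\|_1$. Then $\lambda\ge\lambda(\bj,\xi)$. Slepian's inequality and the bound on $|\Xi|$ show that the left side of the lemma is $\gtrsim\Gamma_\lambda(a)$.

\emph{Step 2: $\lambda$ is close to $t$.} By~\eqref{eq:rho},
\[
\|\sqrt b-\sqrt\tau\|^2\le2\eta^2\|x\|_1+2\eta^2\sum_i\tau_iv_i^2\le24\eta\rho .
\]
Normalizing both vectors gives
\[
\|\sqrt\lambda-\sqrt t\|\le\lambda_0+2\sqrt{24\eta\rho/0.99}\le11\sqrt{\eta\rho}.
\]
Hence $|\lambda_i-t_i|\le22\sqrt\eta$ and $\lambda_i\le\frac34$. The map $u\mapsto u\sqrt{1-u^2}$ is $1$-Lipschitz for $u^2\le\frac34$, so
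\begin{equation}\label{eq:sigma}
\|\sigma(\lambda)-\sigma(t)\|^2\le121\,\eta\rho=121\sqrt\eta\,\lambda_0 .
\end{equation}

\emph{Step 3: fixing the shift.} Let $s'=12K^2s/\eta$. Given an admissible $\delta$, put $n_i=\lceil k\tau_i\delta_i^2/s'\rceil$, so that $\sum_in_i\le2k$. Increase $\delta_i$ to $\min\{K,\sqrt{n_is'/(k\tau_i)}\}$, or to $K$ if $\tau_i=0$. At most $\binom{3k}k\le8^k$ vectors arise in this way, and each has $\sum_i\tau_i\delta_i^2\le2s'=O(\lambda_0)$. By a union bound, it suffices to show for one such vector $\delta$ that
\begin{equation}\label{eq:oneshift}
\Gamma_\lambda(a)\gtrsim\E\big[e^{-\|G\|^2/20}\,\mathbf 1\{G\le z+\delta\}\big].
\end{equation}
Cauchy--Schwarz gives $\langle\sigma(t),\delta\rangle=O(\sqrt{k\lambda_0})$. By \eqref{eq:sigma} and $\|\delta\|\le K\sqrt k$, also $\langle\sigma(\lambda),\delta\rangle=O(\sqrt{k\lambda_0})$.

\emph{Step 4: comparing densities.} For $g\in\sigma(t)^\perp$ and $0\le\zeta\le\sqrt{\lambda_0}$, put
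\[
u=g-\delta-\zeta\,\sigma(t)/\|\sigma(t)\| .
\]
The map $(g,\zeta)\mapsto u$ is an isometry, and $g\le z+\delta$ implies $u\le z$. We have $\langle\sigma(\lambda),u\rangle=\langle\sigma(\lambda)-\sigma(t),g\rangle+O(\sqrt{k\lambda_0})$, so \eqref{eq:sigma} gives
\[
\frac{\langle\sigma(\lambda),u\rangle^2}{2\lambda_0}\le121\sqrt\eta\,\|g\|^2+O(k).
\]
From $|u_i-g_i|\le K+1$ we get $u_i^2\le(1+\sqrt\eta)g_i^2+O(1)$, and hence
\[
\frac12\sum_i(1-\lambda_i)u_i^2\le\frac12\sum_i(1-t_i)g_i^2+12\sqrt\eta\,\|g\|^2+O(k).
\]
Now $133\sqrt\eta<\frac1{20}$. By~\eqref{eq:density}, the density of $G^\lambda$ at $u$ is therefore $\gtrsim\lambda_0^{-1/2}e^{-\|g\|^2/20}$ times the density of $G$ at $g$. Integrating over $\zeta$ and over $g\le z+\delta$ proves~\eqref{eq:oneshift}.
\end{proof}

Next we show that large sets of levels contain many good tuples. The sets need not be intervals.

\begin{Lem}\label{lem:count}
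For $i\in[k]$, let $\calA_i$ be a set of levels that contains every non-positive level, and let $0\le M_i\le h\,|\calA_i\cap[r]|$. Suppose that $\sum_i\theta_i(M_i)\ge1$ and that $X:=\sum_iM_i-1\ge1/r$. Then the good tuples in $\prod_i\calA_i$ with slack at least $X/3$ have total weight $\gtrsim(rX)^{7/4}$.
\end{Lem}
\begin{proof}
Let $J_i=\bigcup_{j\in\calA_i}((j-1)h,jh]$. This is a subset of $(-\ell,\ell]$ of length $|J_i|\ge\ell+M_i$. Put $\eps=\eta/108$, and let $L$ be the least number in $\{X,2X,4X,\dots\}$ such that
\[
|J_i\cap(M_i+L,\infty)|\le b(L):=\frac{\eps X}{2k}\Big(\frac XL\Big)^{1/4}\quad\text{for all }i .
\]
Then $L\le2$, so $\eps L/k\le\ell$. The part of $J_i$ above $M_i-\eps L/k$ thus has length at least $\eps L/k$. Consequently
\[
J_i':=J_i\cap(M_i-\eps L/k,\;M_i+L]
\]
has length at least $\eps L/(2k)$. If $L>X$, minimality gives an index $i$ with $|J_i\cap(M_i+L/2,M_i+L]|\ge(2^{1/4}-1)b(L)$. For one such index, replace $J_i'$ by this smaller set. In either case $\prod_iJ_i'$ has volume at least $(2^{1/4}-1)\,b(L)\,(\eps L/2k)^{k-1}$.

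Send $u\in\prod_iJ_i'$ to the tuple with $j_i=\lceil u_i/h\rceil\in\calA_i$. Each fiber has volume at most $h^k$, so the number of tuples obtained is $\gtrsim(rX)^{5/4}(rL)^{k-5/4}$. Each of them has $u_i\le p_i\le M_i+L+h$. By the construction of the $J_i'$, its slack satisfies
\[
L/3\le L/2-\eps L\le s\le X+kL+2/r\le(k+3)L .
\]
Since $\theta_i$ is increasing and $9$-Lipschitz, $\sum_i\theta_i(p_i)\ge1-9\eps L$. Therefore
\[
\sum_i\psi_i(p_i)=1+s-\sum_i\theta_i(p_i)\le s+9\eps L\le(1+\eta/4)s,
\]
and the tuple is good. Its weight is $\gtrsim(rL)^{-5/4}$. The total weight is thus $\gtrsim(rX)^{5/4}(rL)^{k-5/2}\ge(rX)^{7/4}$, because $k\ge3$ and $rL\ge rX\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
We may assume that $\gamma:=\gamma(f)\ge2/r$. With $a_i(j)$ as in Lemma~\ref{lem:gauss}, put
\[
z_i(j)=\Phi^{-1}(a_i(j)),\qquad m_i(z)=h\,|\{j\in[r]:z_i(j)\ge z\}|,\qquad\tau_i=m_i(z_0).
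\]
For a standard normal $g$ we have $\sum_i\E\, m_i(g)=1+\gamma$ and $\E\, m_i(g)\le\tau_i+\ell\,\Phi(z_0)$. Hence $\|\tau\|_1\ge1-2\Phi(z_0)\ge0.99$, and the preceding two lemmas apply to $\tau$.

Let $M_i$ be given by Lemma~\ref{lem:recover} for $m_i$ and the coordinate $G_i$ of $G=G^t$. Define the random objects
\[
\delta_i=Kv_{\tau_i}(M_i),\qquad\calA_i=\{j:G_i\le z_i(j)+\delta_i\},\qquad Y=\sum_i\theta_i(M_i)-1 .
\]
Then $h\,|\calA_i\cap[r]|=m_i(G_i-\delta_i)\ge M_i$ and $\E Y\ge\gamma$. So $Z=Y\,\mathbf 1\{Y\ge\gamma/2\}$ has $\E Z\ge\gamma/2$.

When $Z>0$, Lemma~\ref{lem:count} applies with $X=Y+\sum_i\psi_i(M_i)\ge Z\ge1/r$. Furthermore,
\[
\sum_i\tau_i\delta_i^2\le\frac{4K^2}\eta\sum_i\psi_i(M_i)\le\frac{4K^2X}\eta,
\]
so $\delta$ is admissible for every tuple counted in that lemma. Multiply the bound of Lemma~\ref{lem:compare} by $w(\bj)$, sum over the good tuples, and use H\"older's inequality:
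\[
\sum_\bj w(\bj)\,\E_\xi\Gamma_{\lambda(\bj,\xi)}\big((a_i(j_i))_i\big)
\gtrsim\E\big[e^{-\|G\|^2/20}(rZ)^{7/4}\big]
\ge\frac{(r\,\E Z)^{7/4}}{\big(\E\, e^{\|G\|^2/15}\big)^{3/4}} .
\]
The covariance of $G$ is at most $4I$, so $\E\, e^{\|G\|^2/15}\le(1-\frac8{15})^{-k/2}\le2^k$. The left side is therefore at least $c_0^k(r\gamma)^{7/4}$ for an absolute $c_0>0$. Finally, Lemma~\ref{lem:gauss} with $\eps=c_0^k(2r)^{-k}$ gives
\[
\calE(f)\ge c_0^k\big((r\gamma)^{7/4}-1\big)\ge c_0^k(r\gamma-2)^{7/4}.\qedhere
\]
\end{proof}

\section{Degree Reduction}\label{sec:degree}

In this section $H$ is a $k$-partite hypergraph on $n$ vertices whose hyperedges are non-empty and have \emph{at most} one vertex in each part. Each hyperedge $e$ has a positive rational weight $\nu(e)$. For a vertex set $S$, let $\nu(S)$ be the total weight of the hyperedges inside $S$.

\begin{Thm}\label{thm:degree}
Fix integers $k\ge3$ and $D\ge2$. Suppose that the hyperedges at each vertex of $H$ have total weight at most $D-1$. In deterministic polynomial time one can construct an integer $M$ and an unweighted instance $H'$ of \hvcp, of maximum degree at most $2^{O(k)}D$, such that:
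\begin{enumerate}
\item $\LP(H')\le M\cdot\LP(H)$, and $\VC(H')\le M(n-|S|+\nu(S)+1)$ for every $S$.
\item If $T,L>0$ and every $S$ satisfies $\nu(S)\ge10^5k^3L\big((|S|-T)_+/L\big)^{7/4}$, then $\VC(H')\ge M(n-T-L)$.
\end{enumerate}
\end{Thm}

We first need a sparse set that hits certain boxes. Expander walks are a standard source of such sets; see for example~\cite{LLSZ}.

\begin{Lem}\label{lem:hit}
Given $N$, one can construct in polynomial time a set $\calT\subseteq[N]^k$ in which each value occurs at most $2^{O(k)}$ times in each coordinate, with the following property. The set $\calT$ meets $A_1\times\dots\times A_k$ whenever the densities $\alpha_i=|A_i|/N$ satisfy either
\begin{itemize}
\item[(a)] $\prod_i\alpha_i\ge250^{-k}$, or
\item[(b)] for some $i_0$ and $\vartheta\in(0,1]$, $\alpha_{i_0}\ge\vartheta/(32k^2)$ and $\alpha_i\ge1-\vartheta/(2k)$ for all $i\ne i_0$.
\end{itemize}
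\end{Lem}
\begin{proof}
Take a graph on $[N]$ of degree $O(1)$ in which the ball of radius $d$ around any set of density $\alpha$ has density at least $\min(2^d\alpha,\frac23)$. A regular graph whose nontrivial normalized eigenvalues have absolute value at most $\frac1{10}$ will do. Such graphs are constructed for all large $N$ in~\cite{Alon}, and for small $N$ we use the complete graph. Let
\[
\calT=\Big\{z\in[N]^k:\sum_{i<k}\mathrm{dist}(z_i,z_{i+1})\le20k\Big\}.
\]
Once one coordinate is fixed, there are $2^{O(k)}$ choices for the distances and for the connecting walks.

For (a), put $d_i=\lceil\log_2(2/\alpha_i)\rceil$ and $A_1'=A_1$. Let $A_{i+1}'$ consist of the points of $A_{i+1}$ within distance $d_i+d_{i+1}$ of $A_i'$. By induction $A'_{i+1}$ has density at least $\alpha_{i+1}/2$. Otherwise the balls of radii $d_i$ and $d_{i+1}$ around $A_i'$ and $A_{i+1}\setminus A'_{i+1}$ would be disjoint, though each has density at least $\frac23$. Tracing back from a point of $A_k'$ gives a tuple of total length at most $2\sum_id_i\le20k$.

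For (b), the set $\bigcap_{i\ne i_0}A_i$ has density greater than $1-\vartheta/2$. It therefore contains a point $z$ within distance $\lceil\log_2(16k^2)\rceil\le10k$ of some $z'\in A_{i_0}$. Use $z'$ in coordinate $i_0$ and $z$ in all others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $Q$ be the number of hyperedges, and replace each $e$ by $\lceil Q\nu(e)\rceil$ parallel copies. Each vertex $v$ now lies in at most $P=QD$ copies, to which it assigns distinct \emph{ports} in $[P]$.

Replace $v$ by a \emph{cloud} consisting of the $M=P^D$ strings in $[P]^D$. For a copy $e\ni v$ and a position $m\in[D]$, the \emph{class} $(v,e,m)$ consists of the strings whose $m$-th letter is the port of $e$. Identify each class with $[N]$, where $N=P^{D-1}$.

For each copy $e$, position $m$ and tuple $z\in\calT$, create a hyperedge of $H'$ as follows. If $e$ has a vertex $v$ in part $i$, use element $z_i$ of the class $(v,e,m)$. If it has none, use a new dummy vertex of degree one. A string lies in at most $D$ classes, which gives the degree bound.

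Giving each string the LP value of its vertex proves the first claim of part~1. For the second, take all clouds outside $S$, and one class for each pair $(e,m)$ with $e\subseteq S$. These classes contain at most $Q(\nu(S)+1)DN=M(\nu(S)+1)$ strings.

For part~2, take a minimum cover of $H'$. We may assume that it has no dummy vertex. Let $\calI$ be its complement, and let $f_v$ be the density of $\calI$ in the cloud of $v$. Put $b_v=\min(f_v,1-f_v)$ and $B=\sum_vb_v$. We must show that $\sum_vf_v\le T+L$.

\emph{Step 1: rounding.} Pick $\vartheta\in(0,1]$ uniformly, and choose thresholds $t_1,\dots,t_k$ by one of two rules.
\begin{itemize}
\item With probability $1-\frac1{8k}$, pick a uniform permutation $\pi$ of $[k]$, and set $t_i=\pi(i)^2/(16k^2)$.
\item With probability $\frac1{8k}$, pick a uniform $i_0$, and set $t_{i_0}=\vartheta/(16k^2)$ and $t_i=1-\vartheta/(4k)$ for $i\ne i_0$.
\end{itemize}
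Let $S$ contain a vertex $v$ of part $i$ when $f_v\ge t_i$.

If $f_v\le1/(16k^2)$, the second rule contributes $2f_v$ to $\Pr[v\in S]$. If $1/(16k^2)\le f_v\le\frac12$, the first contributes at least $\frac{23}{24}\min(1,2\sqrt{f_v})\ge\frac32f_v$. If $f_v\ge\frac12$, then $\Pr[v\notin S]\le\frac1{8k}\cdot4k(1-f_v)$. In all three cases $\Pr[v\in S]\ge f_v+b_v/2$, so
\begin{equation}\label{eq:boost}
\E|S|\ge\sum_vf_v+B/2 .
\end{equation}

\emph{Step 2: the weight inside $S$.} Fix the thresholds, and put $\eps_i=\frac12\min(t_i,1-t_i)\ge\vartheta/(32k^2)$. Call a class in part $i$ \emph{deficient} if $\calI$ has density less than $t_i-\eps_i$ in it. Under the first rule the numbers $t_i-\eps_i$ satisfy (a) of Lemma~\ref{lem:hit}, since $k!\ge(k/e)^k$ and $32e^2<250$. Under the second rule they satisfy (b). As $\calI$ is independent, every pair $(e,m)$ has a deficient class. Here parts missing from $e$ count as having density $1$.

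Fix $v\in S$ in part $i$. Let $Y$ be the number of deficient classes containing a uniform string of its cloud, and let $\mu=\mu_v=\E Y$. Thus $v$ has $P\mu$ deficient classes. Since $Y$ is a sum of independent indicators, one per position, $\E(Y-\mu)^4\le3\mu^2+\mu$.

Put $g=f_v-t_i+\eps_i\le1$. Considering $t_i\le\frac12$ and $t_i>\frac12$ separately shows that $g\ge\max(\eps_i,b_v/2)$. Each deficient class contributes at most $-g/P$ to $\mathrm{Cov}(\mathbf 1_\calI,Y)$. Applying H\"older's inequality to the smaller of $\calI$ and its complement in the cloud, we get
\[
g\mu\le|\mathrm{Cov}(\mathbf 1_\calI,Y)|\le b_v^{3/4}(3\mu^2+\mu)^{1/4}.
\]
This yields $\mu\le2b_v^{3/2}g^{-2}$ if $\mu\ge1$, and $\mu\le2b_vg^{-4/3}$ if $\mu<1$. In both cases $\mu\le3b_vg^{-3/2}$.

At least $QD\nu(S)=P\nu(S)$ pairs $(e,m)$ have $e\subseteq S$, and each has its own deficient class. Hence
\[
\nu(S)\le\sum_{v\in S}\mu_v\le3B\,(32k^2/\vartheta)^{3/2}\le550\,k^3B\,\vartheta^{-3/2}.
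\]

\emph{Step 3: averaging.} The hypothesis now gives $|S|-T\le L\,(0.0055\,B/L)^{4/7}\vartheta^{-6/7}$. Since $\E\,\vartheta^{-6/7}=7$,
\[
\E|S|-T\le\frac L2\Big(\frac BL\Big)^{4/7}\le\frac{L+B}2 .
\]
Together with~\eqref{eq:boost}, this gives $\sum_vf_v\le T+L/2$.
\end{proof}

\section{Unique Games}\label{sec:ug}

A \emph{unique game} consists of a bipartite multigraph $(U,V,E)$ without isolated vertices, a label set $[R]$, and a permutation $\pi_e$ of $[R]$ for each constraint $e=(u,v)\in E$. A labeling $A:U\cup V\to[R]$ satisfies $e$ if $A(v)=\pi_e(A(u))$. The \emph{value} of the game is the largest fraction of constraints satisfied by one labeling. We use the following theorem, conjectured in~\cite{Khot}.

\begin{Thm}[{OpenAI~\cite[Theorem 1.1]{OAI}}]\label{thm:ug}
For every $\zeta\in(0,\frac12)$ there is an $R$ such that, under deterministic reductions, it is NP-hard to distinguish these two cases for a unique game with $R$ labels:
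\begin{itemize}
\item {\bf YES} Case: the value is at least $1-\zeta$.
\item {\bf NO} Case: the value is at most $\zeta$.
\end{itemize}
\end{Thm}

\section{Hardness Reduction for \textsc{HypVC-Partite}}\label{sec:redn}

\subsection{Construction of the Hypergraph}

Fix $k\ge3$ and $r\ge16$. Take $c_0,d,\kappa$ from Theorem~\ref{thm:codes}, and put $\Lambda=\lceil10^5k^4c_0^{-k}\rceil$. Choose $\zeta>0$ with
\[
\zeta\le\frac1{2k\Lambda(2r)^k}\qquad\text{and}\qquad\zeta\le\frac{\kappa^2}{4dkr^3}.
\]
From a game as in Theorem~\ref{thm:ug}, we first build a hypergraph $H$ with weighted hyperedges.

\smallskip
{\bf Vertices.} The vertices are the tuples $(e,i,j,y)\in E\times[k]\times[r]\times[kr]^R$, and $n$ denotes their number. Such a vertex lies in part $i$ and has level $j$. It \emph{belongs to} the endpoint of $e$ in $V$, and it \emph{represents} the set $\{a:y_a\le2(j+1)\}$. For uniform $y$ this set has law $\mu_{(j+1)h}$. The coordinate $e$ merely repeats each Long Code in proportion to the degree of its variable.

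\smallskip
{\bf Hyperedges.} For each feasible tuple $\bj$, consider the following experiment.
\begin{enumerate}
\item Choose $u\in U$ with probability proportional to its degree. Choose a uniform $\xi\in\Xi$ and a random cover $(B_i)$ of type $(\bj,\xi)$.
\item Independently for each $i$ with $j_i\ge1$, choose a uniform constraint $e_i=(u,v_i)$ at $u$. Then choose a uniform vertex of part $i$ and level $j_i$ that belongs to $v_i$ and represents $\pi_{e_i}(B_i)$.
\item Output the set of chosen vertices.
\end{enumerate}
The hyperedges of $H$ are the possible outputs. The weight of a hyperedge $F$ is
\[
\nu(F)=\frac{\Lambda n}{kr}\sum_\bj w(\bj)\Pr[\text{the experiment for $\bj$ outputs }F].
\]
The vertex chosen in part $i$ is uniform among the $n/(kr)$ vertices of that part and level. By Observation~\ref{obs:degree}, the total weight at any vertex is at most $2\Lambda k^2(2r)^{k-2}$.

The output of the reduction is the hypergraph $H'$ given by Theorem~\ref{thm:degree} with $D=2\Lambda k^2(2r)^{k-2}+1$. For fixed $k$ and $r$ it is computed in deterministic polynomial time. Its maximum degree is at most $C_1^kr^{k-2}$ for an absolute constant $C_1\ge1$.

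\subsection{Completeness}

Let $A$ satisfy a $1-\zeta$ fraction of the constraints. Let $S$ consist of the vertices whose set omits the label of the variable to which they belong. Then
\[
n-|S|=\frac nr\sum_{j=1}^r(j+1)h=\frac nk\Big(1+\frac3r\Big).
\]
In the experiment, $A(u)$ lies in some $B_i$. If $e_i$ is satisfied, then $A(v_i)\in\pi_{e_i}(B_i)$, and the output is not inside $S$. Each $e_i$ is uniform in $E$, so the output is inside $S$ with probability at most $k\zeta$. There are at most $(2r)^k$ tuples, each of weight at most $1$, and hence $\nu(S)\le n/(2kr)$. Also $1\le n/(2kr)$. Part~1 of Theorem~\ref{thm:degree} gives
\begin{equation}\label{eq:yes}
\VC(H')\le\frac{Mn}k\Big(1+\frac4r\Big).
\end{equation}

\subsection{Soundness}

Suppose that the game has value at most $\zeta$, and let $S$ be any vertex set of $H$. For $v\in V$, let $f^v_{ij}(B)$ be the density of $S$ among the vertices of part $i$ and level $j$ that belong to $v$ and represent $B$. For $u\in U$, put $f^u_{ij}(B)=\E_{e=(u,v)}f^v_{ij}(\pi_e(B))$. With $u$ drawn in proportion to its degree,
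\begin{equation}\label{eq:average}
\nu(S)=\frac{\Lambda n}{kr}\,\E_u\,\calE(f^u),\qquad \E_u\,\gamma(f^u)=\gamma:=\frac{2|S|}n-1 .
\end{equation}

\subsubsection{Labeling the variables}

We use the standard influence decoding of~\cite{KKMO}. Call $u$ \emph{influential} if $\Inf_a^{\le d}(f^u_{ij})>\kappa$ for some $i,j,a$, and label it by one such $a$. By convexity, at least a $\kappa/2$ fraction of the constraints $e=(u,v)$ then have $\Inf^{\le d}_{\pi_e(a)}(f^v_{ij})\ge\kappa/2$.

For each $v$, at most $2dkr/\kappa$ labels have influence at least $\kappa/2$ in some $f^v_{ij}$. Give $v$ a uniform label from this list, and label all remaining variables arbitrarily. The expected fraction of satisfied constraints is at least $\Pr_u[u\text{ is influential}]\cdot\kappa^2/(4dkr)$. By the choice of $\zeta$, it follows that $\Pr_u[u\text{ is influential}]\le r^{-2}$.

\subsubsection{Lower bounding the vertex cover}

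Theorem~\ref{thm:codes} applies to every $u$ that is not influential, and $\gamma(f^u)\le1$ for all $u$. By Jensen's inequality,
\[
\E_u\,\calE(f^u)\ge c_0^k\Big(\E_u\big(r\gamma(f^u)-2\big)_+^{7/4}-1\Big)\ge c_0^k\Big((r\gamma-2)_+^{7/4}-1\Big).
\]
The left side is also non-negative, so it is at least $c_0^k(r\gamma-3)_+^{7/4}$.

Put $L=n/(2r)$ and $T=n/2+3L$, so that $r\gamma-3=(|S|-T)/L$. By \eqref{eq:average} and the choice of $\Lambda$, the hypothesis of part~2 of Theorem~\ref{thm:degree} holds. Therefore
\begin{equation}\label{eq:no}
\VC(H')\ge\frac{Mn}2\Big(1-\frac4r\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
The ratio of the bounds in \eqref{eq:no} and \eqref{eq:yes} exceeds $\frac k2(1-\frac8r)$. Put $C=16C_1^3$. We may assume that $\Delta^{1/(k-2)}\ge C$, and we take $r=\lfloor\Delta^{1/(k-2)}/C_1^3\rfloor\ge16$. Since $k\le3(k-2)$, the maximum degree of $H'$ is at most $(C_1^3r)^{k-2}\le\Delta$. Also $8/r\le C\Delta^{-1/(k-2)}$. NP-hardness now follows from Theorem~\ref{thm:ug}.

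For the integrality gap, start from the game with two variables and $R\ge1/\zeta$ parallel constraints, one for each cyclic shift of $[R]$. Its value is $1/R$, so \eqref{eq:no} holds. On the other hand, giving the value $(j+1)h$ to every vertex of level $j$ is a fractional cover of $H$, because all tuples used are feasible. Hence $\LP(H')\le\frac{Mn}k(1+\frac3r)$.
\end{proof}

\appendix
\section{LP Rounding for Bounded Degree}\label{sec:alg}

We prove part~2 of Theorem~\ref{thm:main}. As in the rounding of Lov\'asz~\cite{Lov} (see also~\cite{AHK}), each part gets its own threshold. We raise the thresholds slightly and then repair the hyperedges left uncovered. To make repairs rare, the thresholds need a bounded joint density. For $k=3$ the law below is the hexagonal strategy for the Colonel Blotto game~\cite{GW}.

\begin{Lem}\label{lem:blotto}
For $k\ge3$ there are random variables $U_1,\dots,U_k$, each uniform on $[-1,1]$, such that $\sum_iU_i=0$ and $(U_1,\dots,U_{k-1})$ has density at most $\frac12$.
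\end{Lem}
\begin{proof}
For $k=3$, give $(U_1,U_2)$ the density $\frac12\max(|u_1|,|u_2|,|u_1+u_2|)$ on the hexagon where this maximum is at most $1$. For $u_1=x\in[0,1]$, integrating over $u_2$ gives
\[
\frac12\Big(\frac{1-x^2}2+x^2+\frac{1-x^2}2\Big)=\frac12 .
\]
By symmetry all three marginals are uniform.

To pass from $k$ to $k+1$, draw a triple from the hexagonal law conditioned on its third coordinate being $-U_k$. Replace $U_k$ by the first two coordinates of the triple. Both are uniform, and their sum is $U_k$. The conditional density of the first is at most $1$, so the bound on the joint density persists.
\end{proof}

Let $c_v\ge0$ be the vertex costs, and let $x$ be an optimal solution of the LP with these costs. Put
\[
\eps=\frac1{10}\Delta^{-1/(k-2)},\qquad T_i=\frac{(1+\eps)(1+U_i)}k .
\]
First take every vertex $v$ of part $i$ with $x_v\ge T_i$. Then add a cheapest vertex from each hyperedge that is still uncovered. The first stage has expected cost at most $\frac k{2(1+\eps)}\LP(G)$.

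If a hyperedge $\{v_1,\dots,v_k\}$ survives the first stage, the numbers $T_i-x_{v_i}$ are positive and sum to at most $\eps$. This confines $(U_1,\dots,U_{k-1})$ to a simplex of volume at most $(k\eps)^{k-1}/(k-1)!\le(e\eps)^{k-1}$. By Lemma~\ref{lem:blotto}, it happens with probability at most $\frac12(e\eps)^{k-1}$. Summing over hyperedges $F$,
\[
\sum_F\min_{v\in F}c_v\le\sum_F\sum_{v\in F}c_vx_v\le\Delta\,\LP(G).
\]
The expected total cost, divided by $\LP(G)$, is therefore at most
\[
\frac k{2(1+\eps)}+\frac\Delta2(e\eps)^{k-1}\le\frac k2\Big(1-\frac\eps2\Big)+\frac{e^2\eps}{20}\le\frac k2\Big(1-\frac\eps4\Big),
\]
where we used $e^2/20<3/8\le k/8$. This is the claimed ratio.

On $n$ vertices, a choice of one threshold per part has at most $(n+1)^k$ different outcomes. Trying all of them makes the algorithm deterministic. \qed

\end{document}
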